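\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sg}{\Sigma_g}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Real Lefschetz chains via invariant curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Salepci classified the real Lefschetz fibrations over a disk whose critical values are all real. The invariant is the real Lefschetz chain, with a binary decoration in fiber genus 1. We give a short proof of both cases. An isomorphism is built along the real axis, one critical value at a time. In place of the homotopy theory of diffeomorphism groups we use one lemma on invariant curves, which follows from the bigon criterion.
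\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the classification of real Lefschetz fibrations, that is, Lefschetz fibrations with an involution that behaves like complex conjugation. Suppose that the base is a disk and that all critical values are real. Just to the left of each critical value there is a fiber with a real structure and an invariant vanishing cycle. The sequence of these pairs is the {\em real Lefschetz chain} of the fibration.

Salepci \cite{S1,S2} proved that the chain is a complete invariant of directed $\C$-marked fibrations of genus $g>1$, and that a decorated chain is a complete invariant of directed non-marked fibrations of genus 1. We reprove these two results as Theorem~\ref{main} and Theorem~\ref{elliptic}. (For their use in the study of real elliptic fibrations, see \cite{S3,DS}. The supplementary statements of \cite{S2} on extending a fibration from the disk to the sphere are not treated here.)

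For $g>1$, the proof in \cite{S2}, which is the only one we know of, compares two ways of gluing the same elementary pieces. Their difference is a loop in the space of real structures on the fiber. This loop is contracted by means of Teichm\"uller theory, through the theorems of Earle--Eells \cite{EE} and Earle--Schatz \cite{ES}.

We avoid this loop. We choose an equivariant diffeomorphism between the leftmost real fibers of two fibrations and carry it to the right, with no condition on what it becomes there. It can cross a critical value as soon as it matches the two vanishing cycles up to equivariant isotopy. So we only have to decide whether isotopic invariant curves are equivariantly isotopic. Removing bigons shows that they always are if $g>1$. On the torus it leaves one exceptional configuration, which accounts for the decoration.

The invariants, the cutting into elementary pieces, and the two ideas special to genus 1 (twin curves, and an automorphism exchanging two ovals) are Salepci's. We prove everything that we need about them. The removal of bigons in the presence of a symmetry is modeled on the proofs of the Birman--Hilden theorem by Farb--Margalit \cite[Section~9.4]{FM} and Winarski \cite{W}, which concern branched covers of oriented surfaces.

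Section~\ref{def} fixes the conventions and lists the classical facts that we use. Section~\ref{local} describes a neighborhood of a singular fiber, Section~\ref{curves} contains the lemma on curves, and Section~\ref{gluing} reduces a fibration to its part near the real axis. The two theorems are proved in Sections~\ref{high} and~\ref{torus}.

\section{Definitions and conventions}\label{def}

All manifolds, maps and isotopies are smooth. We fix a closed connected oriented surface $\Sg$ of genus $g\geq1$.

A {\em real surface} is an oriented surface $F$ with a {\em real structure}, that is, an orientation reversing involution $c$. The fixed circles of $c$ are its {\em ovals}. A diffeomorphism or embedding of real surfaces is {\em real} if it is equivariant and preserves orientation. A {\em curve} is an unoriented non-contractible simple closed curve. An invariant curve has one of three {\em types}: it is an oval, or it is {\em antipodal} (it has no fixed point), or it is {\em reflected} (it has two). We write $\sim$ for equivariant isotopy, both of invariant curves and of real diffeomorphisms.

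Let $D\subset\C$ be the closed unit disk with complex conjugation. Its real part $I=[-1,1]$ is directed from left to right, and $m=i$ is its north pole.

\begin{definition}\label{fib}
By a {\em fibration} we mean a directed real Lefschetz fibration over $D$ with only real critical values. This is a relatively minimal genus-$g$ Lefschetz fibration $\pi:X\to D$ with an orientation preserving involution $c_X$ covering conjugation, whose $n\geq1$ critical points have distinct values $q_1<\dots<q_n$ in $(-1,1)$. As in \cite[Section~3]{S2}, the Lefschetz charts are equivariant: in them $\pi=\pm z_1^2\pm z_2^2$, and the involutions are complex conjugations.

An {\em isomorphism} is a pair of equivariant orientation preserving diffeomorphisms of the total spaces and of the bases which commutes with the projections and preserves the direction of $I$. A {\em $\C$-marking} is an orientation preserving diffeomorphism $\rho:\Sg\to\pi^{-1}(m)$. (The fiber over $\bar m$ is then marked by $c_X\circ\rho$.) An isomorphism $H$ of $\C$-marked fibrations must satisfy $H\circ\rho=\rho'$.
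\end{definition}

\begin{definition}
A {\em real code} is a pair $(c,a)$, where $c$ is a real structure on $\Sg$ and $a$ is a $c$-invariant curve. Its class under isotopy through real codes is denoted by $[c,a]$. Codes $(c,a)$ and $(c',a')$ are {\em conjugate} if $\phi(a)\sim a'$ for some real diffeomorphism $\phi:(\Sg,c)\to(\Sg,c')$. The conjugacy class is denoted by $\{c,a\}$.
\end{definition}

We use the equivariant tubular neighborhood and isotopy extension theorems \cite[Chapter~VI]{B}. {\em Transport} means parallel transport for an invariant connection on the regular part of a fibration. Such connections exist by averaging and form a convex set. So transport along a real interval is a real diffeomorphism, well defined up to $\sim$. In the same way, an isotopy $c_s$ of real structures has the form $f_sc_0f_s^{-1}$ with $f_0=\id$: take transport in $\Sg\times[0,1]$ with the involution $(x,s)\mapsto(c_s(x),s)$.

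We also use the following facts about curves on an orientable surface; see \cite[Section~2]{Ep} and \cite[Chapter~1]{FM}.
\begin{itemize}
\item[(C1)] An oriented curve is not isotopic to its reverse.
\item[(C2)] Two isotopic transverse curves which meet form a {\em bigon}: an embedded disk bounded by one arc of each curve, with interior disjoint from both.
\item[(C3)] Two disjoint isotopic curves bound an annulus.
\end{itemize}
Finally, a curve on a torus or an annulus is determined up to isotopy by its homology class, which is primitive and defined up to sign. A real torus is determined up to real diffeomorphism by its number of ovals, which is 0, 1 or 2 (see, for instance, \cite{Du}).

\section{Models of elementary fibrations}\label{local}

A linear change of coordinates turns a Lefschetz chart into one where $\pi(u,v)=uv$ and $c_X$ is one of the three involutions $\sigma$ below. The table gives the types of the circles $a^\pm=\{|u|=1,\ uv=\pm1\}$.
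\[
\begin{array}{c|c|c|c}
\sigma(u,v)&\text{action on }uv=-1&a^-&a^+\\ \hline
(\bar u,\bar v)&u\mapsto\bar u&\text{reflected}&\text{reflected}\\
(\bar v,\bar u)&u\mapsto-1/\bar u&\text{antipodal}&\text{oval}\\
(-\bar v,-\bar u)&u\mapsto1/\bar u&\text{oval}&\text{antipodal}
\end{array}
\]
Put $E=\{|u|\leq3,\ |v|\leq3,\ |uv|\leq1\}$ and $A=E\cap\{uv=-1\}$. We identify $A$ with the annulus $\{1/3\leq|u|\leq3\}$.

Let $a$ be an invariant curve on a closed real surface $(F,c)$, and choose $\sigma$ so that $a^-$ has the type of $a$. An invariant tubular neighborhood of $a$ gives a real embedding $\nu:(A,\sigma)\to(F,c)$ with $\nu(a^-)=a$. Put $F_\nu=F\setminus\nu(\{1/2\leq|u|\leq2\})$ and glue $E$ to $F_\nu\times D$ by
\[
(u,v)=(\nu(u),uv)\ \text{ if }|u|>2,\qquad (u,v)=(\nu(-1/v),uv)\ \text{ if }|v|>2.
\]
The involutions $\sigma$ and $(x,t)\mapsto(c(x),\bar t)$ agree on the overlap. We obtain a fibration $X_\nu\to D$ with one critical point, which we call a {\em block}. Its fibers $F^\pm$ over $\pm1$ contain the vanishing cycles $a^\pm$. We have $(F^-,a^-)=(F,a)$, and $F^+$ is $F$ cut along $a$ and reglued by $u\mapsto-u$.

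To find the real structure of $F^+$, choose $\kappa:(0,\infty)\to[0,1]$ with $\kappa(x)=0$ for $x\geq2$ and $\kappa(x)+\kappa(1/x)=1$. The formulas
\[
\Phi_\theta(u,v)=(e^{i\theta\kappa(|u|)}u,\ e^{i\theta\kappa(|v|)}v),\qquad \Phi_\theta(x,t)=(x,e^{i\theta}t)
\]
define a flow over $\partial D$ with $c_X\Phi_\theta=\Phi_{-\theta}c_X$. On $F$ the map $\Phi_{2\pi}$ is the Dehn twist $u\mapsto e^{2\pi i\kappa(|u|)}u$ about $a$, and $t_a$ will always denote this representative. The map $\Phi_{-\pi}:F\to F^+$ is transport along the upper semicircle. It pulls the real structure of $F^+$ back to
\begin{equation}\label{twist}
\Phi_\pi\circ c_X\circ\Phi_{-\pi}=t_a\circ c .
\end{equation}

The next two lemmas are a form of the local classification in \cite[Section~3]{S2}.

\begin{lemma}\label{normal}
Over a small coordinate disk around a critical value, every fibration is isomorphic to a block.
\end{lemma}

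\begin{proof}
Rescale the charts so that they contain neighborhoods of $E$ and of the unit disk, and restrict the fibration to that disk. Let $\nu$ be the inclusion of $A$ in the fiber $F$ over $-1$. Its core is non-contractible by relative minimality. On the complement $W$ of $E\cap\{|u|,|v|\leq2\}$, choose an invariant connection whose leaves in $E$ are $u=\mathrm{const}$ where $|u|>2$, and $v=\mathrm{const}$ where $|v|>2$. Transport along the segments issuing from $-1$ identifies $W$ equivariantly with $F_\nu\times D$, attached to $E$ as above.
\end{proof}

\begin{lemma}\label{cross}
Let $X_\nu$, $X_{\nu'}$ be blocks built on $(F,a)$, $(F',a')$, and let $\phi:F\to F'$ be a real diffeomorphism with $\phi(a)\sim a'$. Then there is an isomorphism $H:X_\nu\to X_{\nu'}$ over the identity of $D$ with $H|_F\sim\phi$.
\end{lemma}

\begin{proof}
After an equivariant isotopy, $\phi(a)=a'$. In particular the two blocks have the same $\sigma$. The four maps
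\[
S(u,v)=\pm(u,v),\quad \pm(v,u)
\]
preserve $E$ and $uv$, commute with $\sigma$, and act on $A$ as $u\mapsto\pm u^{\pm1}$.

Every equivariant diffeomorphism of the circle $a^-$ is equivariantly isotopic to one of them. Indeed, after composition with some $S$ it preserves orientation and, in the reflected case, fixes $u=1$. Its lift to $\R$ can then be joined linearly to the identity.

So we may assume that $\phi\nu=\nu'S$ on $a^-$, and then, by uniqueness of tubular neighborhoods, on all of $A$. Let $H$ be $S$ on $E$ and $\phi\times\id$ on $F_\nu\times D$.
\end{proof}

The proof shows that $a$ determines $\nu$ up to equivariant isotopy and the maps $S$, which commute with the twist. Hence $[c,a]$ determines the real structure $t_a\circ c$ up to isotopy through real structures, and $\{c,a\}$ determines it up to conjugation.

\section{Invariant curves on real surfaces}\label{curves}

\begin{lemma}\label{key}
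Let $(F,c)$ be a connected real surface which is either closed of positive genus or an open annulus. Let $a$ and $b$ be isotopic invariant curves with $a\not\sim b$. Then $F$ is a torus and, after an equivariant isotopy of $b$, the two curves are disjoint and cut $F$ into two annuli exchanged by $c$.
\end{lemma}

\begin{proof}
By (C1), either both curves are reflected or neither is. In the first case, slide the two fixed points of $b$ along the fixed set, off $a$. In the second case each curve is an oval or has no fixed point, and $a\neq b$. So in both cases $a\cap b$ contains no fixed point, and a perturbation in $F/c$ makes the curves transverse. Among all such positions of $b$ in its equivariant isotopy class, take one with $|a\cap b|$ minimal.

Suppose that $a\cap b\neq\emptyset$. By (C2) there is a bigon $B$, with sides $\alpha\subset a$, $\beta\subset b$ and corners $p$, $p'$. Then $c(B)$ is a bigon too. There are three cases.

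\begin{itemize}
\item $c(p)\neq p'$. The bigons $B$ and $c(B)$ are closures of components of $F\setminus(a\cup b)$ with no common corner, so they are disjoint. Pushing $b$ across $B$, and symmetrically across $c(B)$, removes four intersection points.

\item $c(p)=p'$ and the curves are reflected. Then $c$ preserves $\alpha$ and $\beta$. Since $F$ is not a sphere, $c(B)=B$. The quotient $B/c$ is a triangle with sides on $a/c$, $b/c$ and $\partial(F/c)$. Pushing the end of the arc $b/c$ across it removes $p$ and $p'$.

\item $c(p)=p'$ and the curves are antipodal. Then $a=\alpha\cup c(\alpha)$ and $b=\beta\cup c(\beta)$. The two bigons meet only at $p$ and $p'$, where they occupy opposite quadrants. Sweep $B$ by arcs $\beta_s$ from $\beta$ to $\alpha$ with endpoints $p,p'$, so that $c$ takes the tangent line of $\beta_s$ at $p$ to its tangent line at $p'$. The smooth invariant curves $\beta_s\cup c(\beta_s)$ show that $b\sim a$.
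\end{itemize}

Each case gives a contradiction. Thus $a$ and $b$ are disjoint, and by (C3) they bound an annulus $C$. Suppose that $c(C)=C$. As $c$ reverses the orientation of $C$ and preserves each boundary circle, it reflects both. Then $C/c$ is a rectangle with opposite sides $a/c$ and $b/c$, and sliding across it gives $b\sim a$. Therefore $c(C)\neq C$. So $C\cup c(C)$ is a torus, which must be all of $F$.
\end{proof}

On the torus this gives the following count, which is stated in \cite[Section~7]{S2}. Two curves of the same type that are not equivariantly isotopic are called {\em twins} there.

\begin{lemma}\label{twins}
On a real torus with $k$ ovals, any two invariant curves of the same type are equivariantly isotopic, with two exceptions: ovals for $k=2$, and antipodal curves for $k=0$. In each exceptional case there are exactly two classes, and a real diffeomorphism $R$ of the torus exchanges them.
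\end{lemma}

\begin{proof}
The involution $c_*$ of $H_1(F;\Z)$ has determinant $-1$, so its two eigenlattices have rank one. The type of an invariant curve tells which of them contains its class. Hence invariant curves $a$, $b$ of the same type are isotopic. If $a\not\sim b$, put them in the position of Lemma~\ref{key}. Then $c$ exchanges the two sides of each curve and has no fixed point outside $a\cup b$. So either both are ovals and $k=2$, or both are antipodal and $k=0$.

If also $a\not\sim b'$ for a third curve $b'$ of this type, then $b$ and $b'$ can both be moved into the open annulus $F\setminus a$. There $b\sim b'$ by Lemma~\ref{key}. So there are at most two classes.

Finally, take $F=\R^2/\Z^2$ and $c(x,y)=(x+\delta,-y)$, with $\delta=0$ for $k=2$ and $\delta=\frac12$ for $k=0$. The map $R(x,y)=(x,y+\frac12)$ exchanges the curves $y=0$ and $y=\frac12$. These are not equivariantly isotopic. For $k=2$ they are different ovals. For $k=0$ their images in $F/c$ are disjoint and one-sided, whereas isotopic one-sided curves have odd intersection number.
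\end{proof}

\section{Gluing along the real axis}\label{gluing}

Fix disjoint closed disks $D_1,\dots,D_n$ of radius $2\epsilon$ in the interior of $D$, with real centers $q_1<\dots<q_n$. Identify each with $D$ by translation and dilation. The coordinate disks of Lemma~\ref{normal} can be carried to these by an equivariant isotopy of the base fixed near $\partial D$: shrink them, make them linear, and slide them along $I$. So we may assume that a fibration $X$ restricts to a block $X_j$ over each $D_j$. We write $F_j^\pm$ and $a_j^\pm$ for the fibers and curves of $X_j$. Transport along $I$ gives real diffeomorphisms
\[
\gamma_j:F_{j-1}^+\to F_j^-,\qquad 2\leq j\leq n,
\]
which we call the {\em gluing maps}. The data of a second fibration $X'$ will carry primes.

Transporting $a_j^\pm$ along $I$ gives vanishing cycles in the real fibers on both sides of $q_j$. Up to $\sim$ they do not depend on the chart. Indeed, in a real fiber close to the singular one, the circle $|u'|=|v'|$ of a second chart lies in the open annulus cut out by the interior of $E$. By Lemma~\ref{key} it is equivariantly isotopic there to the circle $|u|=|v|$. Consequently, isomorphisms respect vanishing cycles up to $\sim$.

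\begin{proposition}\label{glue}
{\rm(a)} Any blocks $X_j$ and real diffeomorphisms $\gamma_j:F_{j-1}^+\to F_j^-$ are the blocks and gluing maps of a fibration.

{\rm(b)} Let $X$, $X'$ be fibrations, and let $H_j:X_j\to X_j'$ be isomorphisms over the identity such that
\begin{equation}\label{match}
H_j|_{F_j^-}\sim\gamma_j'\circ H_{j-1}\circ\gamma_j^{-1},\qquad 2\leq j\leq n.
\end{equation}
Then there is an isomorphism $X\to X'$ over the identity that equals $H_1$ on $F_1^-$.
\end{proposition}

\begin{proof}
Let $K=I\cup D_1\cup\dots\cup D_n$. Choose $\chi:\R\to[0,1]$ equal to 1 near each $q_j$ and to 0 outside the intervals $|x-q_j|<\epsilon$. Choose an odd increasing function $\lambda:\R\to(-\epsilon,\epsilon)$ with $\lambda(y)=y$ near 0. Define
\[
r:D\to K,\qquad r(x+iy)=x+i\chi(x)\lambda(y).
\]
The map $r$ commutes with conjugation and is the identity on $I$ and near each $q_j$. Every point has a neighborhood which $r$ maps into one $D_j$ or into $I$. If $z$ is not a critical value, the vertical segment from $z$ to $r(z)$ contains no critical value. Transport along these segments, extended by the identity on the singular fibers, is therefore an isomorphism $X\cong r^*(X|_K)$ which is the identity over $I$. In the same way $X_j\cong(r|_{D_j})^*X_j$.

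(a) Place $X_j$ over $D_j$. Extend over the rest of $K$ by product bundles of real surfaces, attached by means of the $\gamma_j$, and pull back by $r$.

(b) Over the interval between $D_{j-1}$ and $D_j$ both fibrations are equivariant products. The isotopy \eqref{match} therefore joins $H_{j-1}$ to $H_j$ by a smooth family of real diffeomorphisms of the fibers over this interval. Over the two end intervals there is no condition to meet. We obtain an isomorphism $X|_K\to X'|_K$, smooth over each $D_j$ and along $I$, and we pull it back by $r$.
\end{proof}

\section{Chains of $\C$-marked fibrations of genus greater than one}\label{high}

Let $(X,\rho)$ be a $\C$-marked fibration, and let $D^+$ be the closed upper half of $D$ with the critical values removed. Since $D^+$ is simply connected, transport of $\rho$ within $D^+$ gives a diffeomorphism $\rho_z:\Sg\to\pi^{-1}(z)$ for each $z\in D^+$, unique up to isotopy. Pulling back the real structure of $F_j^-$ and the curve $a_j^-$, we get a real code $(c_j,a_j)$. By Section~\ref{gluing}, its class $[c_j,a_j]$ is an invariant of $(X,\rho)$. By \eqref{twist}, these classes form a chain in the following sense.

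\begin{definition}\label{chain}
A {\em real Lefschetz chain} is a sequence $[c_1,a_1],\dots,[c_n,a_n]$ such that, for $j<n$, the real structure $c_{j+1}$ is isotopic through real structures to $t_{a_j}\circ c_j$. Equivalently, $c_{j+1}\circ c_j=t_{a_j}$ for suitable representatives.
\end{definition}

\begin{theorem}[Salepci]\label{main}
Let $g>1$. Taking the real Lefschetz chain is a bijection from the isomorphism classes of directed $\C$-marked genus-$g$ real Lefschetz fibrations over $D$ with only real critical values to the real Lefschetz chains on $\Sg$.
\end{theorem}

\begin{proof}
{\em Surjectivity.} Given a chain, let $X_j$ be a block built on $(\Sg,c_j,a_j)$. For $j\geq2$ there is a real diffeomorphism $f_j:(\Sg,t_{a_{j-1}}\circ c_{j-1})\to(\Sg,c_j)$ isotopic to the identity. By \eqref{twist}, the map $\gamma_j=f_j\circ\Phi_\pi:F_{j-1}^+\to F_j^-$ is real. Apply Proposition~\ref{glue}(a). In the resulting fibration, transport within $D^+$ from $F_{j-1}^-=\Sg$ to $F_j^-=\Sg$ is isotopic to $\gamma_j\circ\Phi_{-\pi}=f_j$, hence to the identity. So transport from $F_1^-$ to the fiber over $m$ is a marking with the given chain.

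{\em Injectivity.} Let $(X,\rho)$ and $(X',\rho')$ have the same chain. Call a diffeomorphism between their fibers over $z\in D^+$ {\em compatible} if it is isotopic to $\rho_z'\rho_z^{-1}$, not necessarily equivariantly. In a continuous family over a path in $D^+$, if one member is compatible then all are.

Since $c_1$ and $c_1'$ are isotopic real structures, there is a compatible real diffeomorphism $\phi_1:F_1^-\to F_1'^-$. Suppose that we have a compatible real diffeomorphism $\phi_j:F_j^-\to F_j'^-$. As $a_j$ and $a_j'$ are isotopic, so are the invariant curves $\phi_j(a_j^-)$ and $a_j'^-$. By Lemma~\ref{key}, $\phi_j(a_j^-)\sim a_j'^-$. Lemma~\ref{cross} gives an isomorphism $H_j:X_j\to X_j'$ with $H_j|_{F_j^-}\sim\phi_j$. It is compatible on $F_j^-$, hence along the upper semicircle of $D_j$, hence on $F_j^+$. If $j<n$, we continue with the compatible real diffeomorphism
\[
\phi_{j+1}=\gamma_{j+1}'\circ H_j\circ\gamma_{j+1}^{-1}.
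\]

The $H_j$ satisfy \eqref{match}, so we get an isomorphism $H:X\to X'$. It is compatible on $F_1^-$, and therefore over $m$. Thus there is an isotopy $h_s$ of the fiber of $X'$ over $m$ with $h_0=\id$ and $h_1H\rho=\rho'$. Trivialize $X'$ over a neighborhood $U$ of $m$ in $D^+\setminus I$, and take $\eta:U\to[0,1]$ with compact support and $\eta(m)=1$. Compose $H$ with $(x,z)\mapsto(h_{\eta(z)}(x),z)$ over $U$, and with the conjugate map over the mirror image of $U$. The result is an isomorphism of $\C$-marked fibrations.
\end{proof}

\begin{remark}
The proof of injectivity used only the isotopy class of the first real structure and the ordinary isotopy classes of $a_1,\dots,a_n$. So these data already determine the marked fibration.
\end{remark}

\begin{remark}
One may prefer to read the relation $c_{j+1}\circ c_j=t_{a_j}$ in the mapping class group. For $g>1$ this defines the same chains, by the classical fact that homotopic real structures $c$, $c'$ on $\Sg$ are conjugate by a diffeomorphism isotopic to the identity. This fact was not used above, but we recall a standard argument. A diffeomorphism between closed hyperbolic surfaces is homotopic to exactly one harmonic map, and that map is a diffeomorphism \cite{ESa,H,SY}. Apply this to the identity of $\Sg$, from a $c$-invariant to a $c'$-invariant hyperbolic metric. If $f$ is the harmonic map, then $c'fc$ is harmonic and homotopic to $f$, so $c'f=fc$.
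\end{remark}

\section{Decorated chains of non-marked elliptic fibrations}\label{torus}

Now let $g=1$, and let $X$ be a fibration without marking. The pair $(F_j^-,a_j^-)$ defines a conjugacy class $\{c_j,a_j\}$. By \eqref{twist}, $c_{j+1}$ is conjugate to $t_{a_j}\circ c_j$. For $j\geq2$, the fiber $F_j^-$ contains two vanishing cycles,
\[
a_j^-\qquad\text{and}\qquad e_j=\gamma_j(a_{j-1}^+).
\]
They can be twins only if this fiber has no oval, or if it has two ovals and both curves are ovals. By the table in Section~\ref{local}, $e_j$ is an oval exactly when $a_{j-1}$ is antipodal. So the condition can be read from the codes.

\begin{definition}
Let $\{c_1,a_1\},\dots,\{c_n,a_n\}$ be a sequence in which $c_{j+1}$ is conjugate to $t_{a_j}\circ c_j$ for $j<n$. An index $j\geq2$ is {\em ambiguous} if $c_j$ has no oval, or if $c_j$ has two ovals, $a_j$ is one of them, and $a_{j-1}$ is antipodal for $c_{j-1}$. A {\em decorated real Lefschetz chain} is such a sequence together with a subset of its ambiguous indices, called the {\em decorated} ones.

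In the decorated chain of a fibration, an ambiguous index $j$ is decorated if and only if $e_j\not\sim a_j^-$.
\end{definition}

This is the decoration of \cite[Section~8]{S2}; we attach the index $j$ to the fiber between $q_{j-1}$ and $q_j$. By Section~\ref{gluing}, the decorated chain is an invariant of the fibration.

The next lemma explains why no decoration is needed after a reflected vanishing cycle. The automorphism plays the role of Salepci's $T_{sing}$. In the multiplicative coordinate on the torus, familiar from the Tate curve, it is a change of sign.

\begin{lemma}\label{swap}
Suppose that in a block of genus 1 the curve $a^+$ is reflected and $F^+$ has two ovals. Then the block has an automorphism $T$ over the identity such that $T|_{F^-}\sim\id$ and $T$ exchanges the ovals of $F^+$.
\end{lemma}

\begin{proof}
For $\mu=\pm16$, consider the torus $\C^*/\mu^{\Z}$ with the real structure $u\mapsto\bar u$. Its fixed set $\R^*/\mu^{\Z}$ consists of two ovals if $\mu>0$ and of one if $\mu<0$. The curve $a^-$ is reflected, so $F^-$ has fixed points and is one of these two tori. By Lemmas~\ref{twins} and~\ref{cross}, we may assume that $\nu$ is induced by the inclusion $A\subset\C^*$. Cutting along $|u|=1$ and regluing by $u\mapsto-u$ gives $F^+=\C^*/(-\mu)^{\Z}$. Hence $\mu=-16$.

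Let $T$ be $(u,v)\mapsto(-u,-v)$ on $E$ and $(u,t)\mapsto(-u,t)$ on $F_\nu\times D$. It acts on both $F^\pm$ as $u\mapsto-u$. On $F^+$ this exchanges the ovals $u>0$ and $u<0$. On $F^-$ it equals $u\mapsto16u$, which is joined to the identity by the real diffeomorphisms $u\mapsto16^su$, $0\leq s\leq1$.
\end{proof}

\begin{theorem}[Salepci]\label{elliptic}
Taking the decorated chain is a bijection from the isomorphism classes of directed non-marked real elliptic Lefschetz fibrations over $D$ with only real critical values to the decorated real Lefschetz chains.
\end{theorem}

\begin{proof}
{\em Surjectivity.} Build a block on each code. By \eqref{twist} and the conjugacy condition, there are real diffeomorphisms $\gamma_j:F_{j-1}^+\to F_j^-$. At an ambiguous index, Lemma~\ref{twins} shows that one of $\gamma_j$ and $R\circ\gamma_j$ gives the prescribed decoration. Apply Proposition~\ref{glue}(a).

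{\em Injectivity.} Let $X$ and $X'$ have the same decorated chain. By Proposition~\ref{glue}(b), it suffices to find isomorphisms $H_j$ satisfying \eqref{match}. The first codes are conjugate, so Lemma~\ref{cross} gives $H_1$. Suppose that $H_1,\dots,H_{j-1}$ have been found, and put $\phi=\gamma_j'\circ H_{j-1}\circ\gamma_j^{-1}$. Then $\phi(e_j)\sim e_j'$. Lemma~\ref{cross} gives $H_j$ provided that
\begin{equation}\label{goal}
\phi(a_j^-)\sim a_j'^-.
\end{equation}
These two curves have the same type. So \eqref{goal} holds unless we are in an exceptional case of Lemma~\ref{twins}, where this type has exactly two classes. Assume that we are.

If $j$ is ambiguous, then $e_j'$ belongs to one of the two classes. The decorations agree, so $\phi(a_j^-)\sim e_j'$ if and only if $a_j'^-\sim e_j'$. This gives \eqref{goal}.

If $j$ is not ambiguous, then $F_j^-$ has two ovals, $a_j^-$ is one of them, and $e_j$ is not an oval. Nor is $e_j$ antipodal, because the ovals cut $F_j^-$ into two halves exchanged by the real structure. So $e_j$ is reflected, and Lemma~\ref{swap} applies to $X_{j-1}$. If \eqref{goal} fails, replace $H_{j-1}$ by $H_{j-1}\circ T$. The earlier conditions \eqref{match} still hold, since $T\sim\id$ on $F_{j-1}^-$. The curve $\phi(a_j^-)$ becomes the other oval, which is $a_j'^-$.
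\end{proof}

\end{document}
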